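\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\bf SELFDUAL FIELDS IN AN ARBITRARY 2+1 DIMENSIONAL SPACE-TIME:\\
SPIN 2 IS THE HIGHEST WITH A CONSISTENT LOCAL COUPLING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3truein
\begin{abstract}
The selfdual massive spin 2 theory is analyzed in an arbitrary 2+1
dimensional space-time. It has one degree of freedom, which propagates on
the cone of an explicit effective metric, under two nondegeneracy
conditions. These hold in all weak fields and reduce to the known forbidden
masses at constant curvature. It is then proved that no higher spin behaves
in this way: for $s>2$, every local gravitational or electromagnetic
coupling increases the number of degrees of freedom on generic backgrounds,
whatever auxiliary fields and non minimal terms are used. Causality,
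positivity and the existence of an action are not assumed. A related
obstruction is obtained for ghost free actions in any dimension.
\end{abstract}
\vskip .3truein

A massive field of high spin can fail in two ways when it is placed in an
external field. It may gain degrees of freedom because constraints are
lost\cite{FP}, or it may propagate outside the light cone\cite{VZ,BGP}. For
the selfdual spin 2 field of Aragone and Khoudeir\cite{AK}, Arias and
Gaitan\cite{AG} found a two parameter family of curvature couplings for
which neither failure occurs at constant curvature, apart from certain
forbidden masses. They noticed that some non Einstein spaces pass their
intermediate conditions, but completed the analysis only at constant
curvature. In four dimensions, spin 2 is now known to keep its five
polarizations on arbitrary backgrounds when suitable non minimal terms are
added\cite{BDS}.

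The known obstructions for $s>2$ use more than the number of degrees of
freedom. Cortese, Rahman and Sivakumar\cite{CRS} derived restrictions on the
background for deformations of the Fierz-Pauli conditions that keep the wave
operator as principal part. Afkhami-Jeddi, Kundu and Tajdini\cite{AKT}
excluded $s>2$ in four or more dimensions by asymptotic causality. In 2+1
dimensions, Sharapov, Shcherbatov and Skvortsov\cite{SSS} coupled every spin
to electromagnetic backgrounds that obey field equations. To our knowledge,
it has not been decided whether some choice of auxiliary fields and local
terms, even an acausal one, gives the correct count on unrestricted
backgrounds.

We use Einstein's count\cite{Ein}, which does not depend on how the
constraints are organized. For a linear system in 2+1 dimensions, let $d(n)$
be the number of Taylor coefficients of order at most $n$, at a point, that
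are left free by the equations and all their differential consequences. A
scalar field has $d(n)=(n+1)^2$, and the number of degrees of freedom is
\begin{equation}
\mathcal N=\lim_{n\to\infty}d(n)/n^2\,. \label{count}
\end{equation}

This letter establishes three results. First, the selfdual spin 2 field has
$\mathcal N=1$ on every background that satisfies conditions (\ref{nondeg})
below, and we determine exactly when it is causal. Second, and this is the
main result, a local gravitational coupling with $\mathcal N=1$ on generic
weak backgrounds exists if and only if $s\le2$. Third, in any dimension, the
equations of a ghost free action with $s>2$ cannot be reduced to a second
order wave equation on arbitrary backgrounds. We begin with the flat theory
and the definition of a local coupling, derive the three results in this
order, and close with remarks on their scope.

%=====================================================================
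\bigskip

Let $\Phi$ be a column of finitely many Lorentz tensors or spinors,
auxiliary fields included. A free selfdual theory is a covariant square
system $L_0(\partial)\Phi=0$, of any order, such that on waves
$e^{k\cdot x}$ with complex $k$ one has $\det L_0(k)\propto k^2-m^2$. The
signature is $(-++)$ and $m>0$. The models of \cite{AK,TV} are of this kind,
and Stueckelberg formulations are included through their unitary gauge. A
multiple $\Pi$ of the adjugate matrix satisfies
\begin{equation}
L_0\Pi=\Pi L_0=k^2-m^2\,, \label{Pi}
\end{equation}
and has rank one on the mass shell, where the determinant has a simple zero.

We identify $k$ with a traceless $2\times2$ matrix with eigenvalues
$\pm\sqrt{k^2}$. On shell, we introduce spinors with $k\zeta=m\zeta$,
$k\omega=-m\omega$ and
$\langle\zeta\omega\rangle\equiv\det(\zeta,\omega)=1$. Transporting the right
and left null vectors of $L_0$ from one point of the shell by
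$(\zeta,\omega)\in SL(2,\mathbb C)$, we get a column $u$ and a row $\bar u$,
polynomial in the spinors, with
\begin{equation}
\Pi=u\bar u\,,\qquad u(c\zeta,\omega/c)=c^{2s}u(\zeta,\omega)\,. \label{hel}
\end{equation}
This defines the spin. We take $s\ge0$, since reversing the sign of the
identification exchanges the two spinors.

Let $H$ be an external field, such as the deviation of the dreibein from its
flat value or an electromagnetic potential. A {\it local coupling} is a
differential operator of finite order,
\begin{equation}
L=L_0+V(H)+O(H^2)\,,
\end{equation}
whose coefficients are analytic functions, near zero, of $H$ and finitely
many of its derivatives, with no explicit dependence on $x$. In a
gravitational or electromagnetic coupling a constant $H$ is pure gauge. It
can only multiply $L_0$ on both sides by invertible matrices and shift its
argument, by $\delta k_\mu={H_\mu}^\nu k_\nu$ or by $\delta k_\mu=ieH_\mu$
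with charge $e\neq0$. Differentiating (\ref{Pi}), we find on shell
\begin{equation}
\Pi\,V u=2(k\cdot\delta k)\,u\qquad(H\ \mbox{constant})\,. \label{equiv}
\end{equation}

The numbers $d(n)$ are determined by the ranks of countably many matrices,
analytic in the derivatives of $H$ at the point considered. We call the
background {\it generic} if all these ranks are maximal. This excludes only
a countable union of proper analytic sets, so there are arbitrarily weak
generic backgrounds. For them, $d(n)$ is the dimension of the span of the
$\partial^\alpha\Phi$, $|\alpha|\le n$, modulo the equations, over the field
$\mathbb K$ of quotients of such analytic functions. By Kolchin's
theorem\cite{Kol}, this dimension is a polynomial in $n$ for large $n$.
Therefore $\mathcal N=1$ means
\begin{equation}
d(n)=n^2+O(n)\,. \label{one}
\end{equation}

%=====================================================================
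\bigskip

We now consider spin 2. The action of \cite{AG} contains a term
$\Omega^{\mu\alpha\rho\delta}h_{\mu\alpha}h_{\rho\delta}$, and it was found
there that one must impose $\Omega^{0\alpha0\delta}=0$. The general covariant
solution of this condition is
$\Omega^{\mu\alpha\rho\delta}=-m\,\varepsilon^{\mu\nu\rho}
\varepsilon^{\alpha\beta\delta}f_{\nu\beta}$, where we allow $f$ to be any
smooth tensor. Minimal coupling is $f=mg$. We suppress the second index of
$h$ and $f$, and write
$(X\times Y)^\alpha=\varepsilon^{\alpha\beta\delta}X_\beta Y_\delta$, so that
$X\times(Y\times Z)=(X\cdot Y)Z-(X\cdot Z)Y$. The action becomes
\begin{equation}
S=\frac m2\int d^3x\sqrt{-g}\;h_\mu\cdot\mathcal E^\mu\,,\qquad
\mathcal E^\mu\equiv\varepsilon^{\mu\nu\rho}D_\nu h_\rho\,,\qquad
D_\nu\equiv\nabla_\nu-f_\nu\times{}\,, \label{action}
\end{equation}
with field equations $\mathcal E^\mu=0$. The curvature of $D$, defined by
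$\varepsilon^{\mu\nu\rho}D_\nu D_\rho X=-F^\mu\times X$, is
\begin{equation}
F^{\mu\alpha}=-G^{\mu\alpha}+\varepsilon^{\mu\nu\rho}\nabla_\nu{f_\rho}^\alpha
-\tfrac12\,\varepsilon^{\mu\nu\rho}\varepsilon^{\alpha\beta\delta}
f_{\nu\beta}f_{\rho\delta}\,. \label{F}
\end{equation}
Here $G$ is the Einstein tensor, equal to $-\lambda g$ with $\lambda>0$ in de
Sitter space. We shall use $F^\mu$ as a frame, a device borrowed from three
dimensional Yang-Mills theory\cite{YM}.

The divergence of $\mathcal E^\mu$ gives three algebraic constraints. Acting
on them with $F^\rho\cdot D_\rho$, and using
$D_{[\rho}h_{\mu]}=-\frac12\varepsilon_{\sigma\rho\mu}\mathcal E^\sigma$,
gives a fourth:
\begin{align}
\mathcal C&\equiv F^\mu\times h_\mu=-D_\mu\mathcal E^\mu\,,\label{C}\\
\mathcal S&\equiv(F^\rho\times D_\rho F^\mu)\cdot h_\mu
=F^\rho\cdot D_\rho\mathcal C
+\tfrac12\varepsilon_{\sigma\rho\mu}(F^\rho\times F^\mu)\cdot\mathcal E^\sigma\,.
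\label{S}
\end{align}
Let $\gamma^{\mu\nu}$ be the symmetric part of
$-\frac12F^\nu\cdot(F^\rho\times D_\rho F^\mu)$. For any covector $\xi$, with
$F_\xi\equiv\xi_\mu F^\mu$, this reads
\begin{equation}
2\gamma^{\mu\nu}\xi_\mu\xi_\nu=(F_\xi\cdot F_\xi)(f_\rho\cdot F^\rho)
-(F_\xi\cdot f_\rho)(F^\rho\cdot F_\xi)
-F_\xi\cdot(F^\rho\times\xi_\mu\nabla_\rho F^\mu)\,. \label{gamma}
\end{equation}
Our only conditions on the background are
\begin{equation}
\det F\neq0\,,\qquad\gamma\neq0\,. \label{nondeg}
\end{equation}
They hold in every weak field, because $F=m^2g$ and $\gamma=m^7g$ in flat
space. Writing $h_\mu=\psi_{\mu\nu}F^\nu$, the constraints and the field
equations become
\begin{equation}
\psi_{[\mu\nu]}=0\,,\qquad\gamma^{\mu\nu}\psi_{\mu\nu}=0\,,\qquad
\nabla_\rho\psi_{\mu\nu}-\nabla_\mu\psi_{\rho\nu}
=\mbox{terms algebraic in }\psi\,. \label{psi}
\end{equation}

To see that there are no further constraints, let $Z_n$ be the space of
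Taylor polynomials of order $n$ of the five remaining components of $\psi$
for which $\mathcal E$ vanishes through order $n-1$. By (\ref{psi}), the
kernel of the truncation $Z_n\to Z_{n-1}$ consists of the totally symmetric,
$\gamma$-traceless tensors of rank $n+2$. Its dimension is $2n+5$, so
$\dim Z_n\le(n+1)(n+5)$.

For the opposite bound, put $\mathcal E^\mu={\mathcal E^\mu}_\nu F^\nu$. When
$\mathcal C=\mathcal S=0$, (\ref{S}) gives ${\mathcal E^\mu}_\mu=0$, which
leaves eight equations, and (\ref{C}) gives three differential identities
among them. These identities and their derivatives are independent, since
the map from $y^\nu$ to the traceless part of $k_\mu y^\nu$ is injective for
$k\neq0$. Hence
\begin{equation}
\dim Z_n\ge5\binom{n+3}3-8\binom{n+2}3+3\binom{n+1}3=(n+1)(n+5)\,.
\end{equation}
The bounds agree, so every truncation is onto. {\it On any background obeying
(\ref{nondeg}), $d(n)=(n+1)(n+5)$ as in flat space, and $\mathcal N=1$.}

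The principal part of (\ref{psi}) forces $\psi_{\mu\nu}\propto\xi_\mu\xi_\nu$,
so the characteristic equation is $\gamma^{\mu\nu}\xi_\mu\xi_\nu=0$. {\it The
theory is hyperbolic and causal precisely when $\pm\gamma$ is Lorentzian and
this equation has no time like solution.}

If $\pm\gamma$ is the inverse of a globally hyperbolic metric, there are also
retarded and advanced Green operators. Indeed, write the last equation in
(\ref{psi}) with the connection of $\gamma$. Its trace expresses the
divergence of $\psi$ algebraically, and its divergence is then a wave
equation. Together with (\ref{C}) and (\ref{S}), this gives an identity
$QL=\mathcal W$, where $Q$ is a differential operator and $\mathcal W$ is
normally hyperbolic on five components and the identity on the other four.
Both $\mathcal W$ and $\mathcal W^*$ are bijective on smooth fields of past
compact support, with inverses that propagate inside the cone\cite{Bar}. So
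$L$ is injective on these fields. It is also surjective, because $L=L^*$
gives $LQ^*=\mathcal W^*$. The retarded operator is $\mathcal W^{-1}Q$, and
the advanced one is obtained in the same way.

At constant curvature, the couplings of \cite{AG} have $f=\kappa g$, with
$\kappa=M^2/m$ in their notation. Then
\begin{equation}
F=(\kappa^2+\lambda)\,g\,,\qquad\gamma=\kappa(\kappa^2+\lambda)^3g\,.
\end{equation}
Propagation is on the light cone, and (\ref{nondeg}) becomes their pair of
conditions $6M^4-Rm^2\neq0$ and $M^2\neq0$, where $R=-6\lambda$.

Many other backgrounds are causal. Take $f=mg$ in an isotropic cosmology with
${G^\mu}_\nu={\rm diag}(-\varrho,p,p)$, so that $F=m^2g-G$. The last term of
(\ref{gamma}) vanishes by reflection symmetry, and the speed of propagation
is given by
\begin{equation}
v^2=\frac{(m^2-p)(2m^2+\varrho-p)}{2(m^2+\varrho)^2}\,.
\end{equation}
We have $0<v^2\le1$ whenever $-\varrho\le p<m^2$.

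However, no local choice of $f$ is causal on all backgrounds. Let $f$ be a
smooth covariant function of the curvature and finitely many of its
derivatives, equal to $mg$ in flat space. Consider
$ds^2=2dx^+dx^-+dy^2+\epsilon\,U(y)(dx^+)^2$ and a null covector
$\xi=dx^-+O(\epsilon)$, with $y$ oriented so that $dx^-\times dy=dx^-$. A
subscript $\xi\xi$ denotes contraction with $\xi_\mu\xi_\nu$; for instance,
$G_{\xi\xi}=-\epsilon U''/2$. To first order in $\epsilon$, (\ref{F}) and
(\ref{gamma}) give
\begin{align}
F_{\xi\xi}&=-G_{\xi\xi}+(\partial_y-m)f_{\xi\xi}\,,\nonumber\\
2m^{-4}\gamma_{\xi\xi}&=(3m-\partial_y)F_{\xi\xi}-m^2f_{\xi\xi}
=(\partial_y-3m)G_{\xi\xi}-(\partial_y-2m)^2f_{\xi\xi}\,. \label{wave}
\end{align}
Choose $G_{\xi\xi}=\epsilon(1+2my)e^{2my}$ near $y=0$, with $\epsilon>0$,
which describes radiation of positive energy. At this order $f_{\xi\xi}$ is a
finite combination of derivatives of $G_{\xi\xi}$, so it drops out of
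(\ref{wave}), and $\gamma_{\xi\xi}=\epsilon m^5/2>0$ at $y=0$. Since $\gamma$
is close to $m^7g$, it vanishes on some time like covector.

%=====================================================================
\bigskip

We turn to higher spin. Equation (\ref{wave}) shows that local terms lose
their effect when the momentum transferred by the background is at the
threshold $\ell^2=4m^2$. We shall show that $\mathcal N=1$ forces the Compton
amplitude at this threshold to decay, and that for $s>2$ the decay is too
fast to allow its poles. The improvement of high energy behavior by spin
factors is the classical idea of superconvergence\cite{SC}. There the
underlying growth bound is an assumption, as it is in the classical Regge
growth conjecture\cite{CRG}. Here it will be deduced from (\ref{one}).

Take spinors with $\langle o\iota\rangle=1$, and define two lines $k(z)$ and
$k'(z)$ on the complex mass shell by
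\begin{equation}
(\zeta,\omega)=(\iota,\,z\iota-o)\,,\qquad
(\zeta',\omega')=(z\iota+o,\,\iota)\,. \label{line}
\end{equation}
In the basis $(o,\iota)$ one finds
\begin{equation}
k=z\xi-\frac\ell2\,,\quad k'=z\xi+\frac\ell2\,,\qquad
\xi=2m\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\ell=2m\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
so $\xi^2=\xi\cdot\ell=0$ and $\ell^2=4m^2$. By a {\it pair} we mean a choice
of $(o,\iota)$ and of two background waves $\eta_1e^{\ell_1\cdot x}$,
$\eta_2e^{\ell_2\cdot x}$ with $\ell_1+\ell_2=\ell$. The pairs form an
irreducible variety. The Compton amplitude of a pair is
\begin{equation}
A(z)=\bar u(k')\,\mathcal T\,u(k)\,,\qquad
\mathcal T=\frac{V_2\Pi(k+\ell_1)V_1}{\Delta_1}
+\frac{V_1\Pi(k+\ell_2)V_2}{\Delta_2}-V_{12}\,. \label{compton}
\end{equation}
Here $V_i$ and $V_{12}$ are the parts of $L$ linear and bilinear in the
waves, each evaluated on the momentum that enters it, and
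\begin{equation}
\Delta_{1,2}=(k+\ell_{1,2})^2-m^2=\pm2z\,\xi\cdot\ell_1-\ell_1\cdot\ell_2\,.
\end{equation}

The product $\Delta_1\Delta_2A$ is polynomial in $z$ and in the pair. At
$\Delta_1=0$ it equals $\Delta_2$ times two on shell vertices $\bar uVu$, and
by (\ref{equiv}) such a vertex does not vanish identically. As $(o,\iota)$
varies, each of $k(1)$ and $k'(1)$ covers the shell. Thus, for generic
$(o,\iota)$, generic $\eta_i$ and a generic on shell value of $k(1)+\ell_1$,
both vertices and $\xi\cdot\ell_1$ are non zero. Then
$\Delta_2(1)=\Delta_1(-1)\neq0$ as well. It follows that, for a generic pair,
\begin{equation}
\Delta_1\Delta_2A\ \mbox{ is a non zero polynomial in }z\,. \label{lower}
\end{equation}

To connect this with the count, we use a formal background made of infinitely
many pairs,
\begin{equation}
H=\sum_{i\ge1}\eta_it_i\,,\qquad t_i=\epsilon_ie^{\ell_i\cdot x}\,, \label{bg}
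\end{equation}
where the $\epsilon_i$ are indeterminates. Waves $2j-1$ and $2j$ form pair
$j$, with null vector $\xi_j$. For a finitely supported sequence of integers
$a$, put $t^a=\prod t_i^{a_i}$ and $\ell_a=\sum a_i\ell_i$. We require that:
\begin{itemize}
\item[(a)] every pair obeys (\ref{lower}), and no two $\xi_j$ are parallel;
\item[(b)] $\xi_j\cdot\ell_a\neq0$ unless $t^a$ is a power of
$t_{2j-1}t_{2j}$, so that in particular $\ell_a\neq0$ for $a\neq0$;
\item[(c)] at each order, the Taylor polynomials of the waves span those of
all backgrounds.
\end{itemize}
These amount to the non vanishing of countably many non zero polynomials, so
almost every sequence of pairs satisfies them.

Give $t_i$ a weight equal to the logarithm of the $i$-th prime. Different
monomials $t^a$ then have different weights $w(a)$. We work with series
$\sum c_at^a$ that have finitely many terms below any given weight. Those
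with complex coefficients form a field $\mathbb L$. A series is called
{\it regular} if all its weights are $\ge0$, and {\it small} if they are all
$>0$. By (c), the substitution (\ref{bg}) embeds $\mathbb K$ in $\mathbb L$,
and it commutes with derivatives.

Let $\mathcal R=\mathbb C[k]/(k^2-m^2)$ be the ring of polynomials on the
shell. The degree of an element is the least degree of a representative. It
is additive, because $k^2$ is irreducible, and so it extends to quotients.
The subspace $\mathcal R_n$ of degree at most $n$ has dimension $(n+1)^2$.

On the background (\ref{bg}) we have $L=\sum t^bL_b(\partial)$, with non
negative exponents. Let $\Phi_0$ be a column of $\Pi$ that is non zero in
$\mathcal R$. Perturbation theory gives a solution
$\Phi=e^{k\cdot x}\sum t^a\Phi_a$, also with non negative exponents, where
\begin{equation}
\Phi_a=-\frac{\Pi(k+\ell_a)}{\Delta_a}\sum_{b\neq0}
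L_b(k+\ell_{a-b})\Phi_{a-b}\,,\qquad
\Delta_a=2k\cdot\ell_a+\ell_a^2\,. \label{pert}
\end{equation}
We drop the factor $e^{k\cdot x}$, so that $\partial_\mu=k_\mu+\delta_\mu$
with $\delta_\mu t^a=\ell_{a\mu}t^a$.

Let $\mathcal V_n$ be the span over $\mathbb L$ of the components of
$\partial^\alpha\Phi$, $|\alpha|\le n$. Let $\mathcal G_n$ be the complex
vector space of the weight zero coefficients $\chi_0$ of its regular elements
$\chi$. Regular series whose weight zero coefficients are independent are
themselves independent over $\mathbb L$, and $\Phi$ satisfies every
consequence of the equations. Hence
\begin{equation}
\dim\mathcal G_n\le\dim_{\mathbb L}\mathcal V_n\le d(n)\,,\qquad
\mathcal R_j\,\mathcal G_n\subset\mathcal G_{n+j}\,, \label{dim}
\end{equation}
where the inclusion follows by differentiating $\chi$.

Every regular $\chi\in\mathcal V_n$ can be written as $B\Phi$, where
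$B=\sum t^bB_b(\partial)$ is a {\it regular} row of operators, possibly of
order greater than $n$. Indeed, if the lowest term $t^bB_b$ has negative
weight, then $B_b\Phi_0=0$ on shell. By (\ref{hel}), $B_b\Pi$ vanishes on
shell, so $Y=B_b\Pi/(k^2-m^2)$ is polynomial and $B_b=YL_0$. Replacing $B$ by
$B-t^bYL$ removes that term without changing $\chi$. The new exponents differ
from the old ones by non negative sequences, so only finitely many negative
weights can occur and the process ends. In particular $\chi_0=B_0\Phi_0$,
which shows that $\mathcal G_n\subset\mathcal R$.

We can now use the count. Fix a non zero $P_0\in\mathcal G_0$, of degree
$d_0$, and suppose that $P\in\mathcal G_j$ has degree $j+c$ with $c\ge0$. For
large $n$, the space $\mathcal G_n$ contains $P_0\mathcal R_{n-d_0}$, which
lies in $\mathcal R_n$. It also contains $P\mathcal R_{n-j}$, whose dimension
modulo $\mathcal R_n$ is $(n-j+1)^2-(n-j-c+1)^2$. Therefore
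\begin{equation}
d(n)\ge n^2+2(c+1-d_0)\,n+O(1)\,. \label{excess}
\end{equation}
Taking $P=P_0$ shows that $\mathcal N\ge1$ for every local coupling.

From here on we suppose that $\mathcal N=1$. By (\ref{one}) and
(\ref{excess}), the possible values of $c$ are bounded. Let $c$ denote the
largest one, and fix a regular $\chi=B\Phi\in\mathcal V_{n_0}$ that attains
it:
\begin{equation}
\mathcal G_n\subset\mathcal R_{n+c}\quad\mbox{for all }n\,,\qquad
\deg\chi_0=n_0+c\,. \label{max}
\end{equation}
The graded ring $\bigoplus\mathcal R_n$ is Noetherian, and by (\ref{max})
$\bigoplus\mathcal G_n$ is a submodule of a finitely generated module over
it. So there are finitely many regular $\chi^i\in\mathcal V_{n_i}$ such that
$\mathcal G_n=\sum_i\mathcal R_{n-n_i}\chi^i_0$ for all $n$. Subtracting
lowest terms repeatedly, every small element of $\mathcal V_n$ takes the form
\begin{equation}
\chi'=\sum_i\ \sum_{|\alpha|\le n-n_i}c_{i\alpha}\,\partial^\alpha\chi^i\,,
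\qquad c_{i\alpha}\in\mathbb L\ \mbox{ small}\,. \label{gen}
\end{equation}
The process converges because the exponents it produces are sums of one
exponent of $\chi'$ and exponents of the $\chi^i$, and only finitely many
such sums lie below a given weight.

Define $\sigma=\log(\chi/\chi_0)$, which is small, and $r^i=\chi^i/\chi$,
which is regular. We claim that all their coefficients obey
\begin{equation}
\deg\sigma_a\le1\,,\qquad\deg r^i_a\le n_i-n_0\,. \label{eik}
\end{equation}
In words, the phase of the wave $\chi$ grows at most linearly with its
momentum.

For $a=0$ the claim follows from (\ref{max}). Assume it for all weights below
$w(a)$, and note that $\partial_\mu(\chi r)=\chi\,\mathcal D_\mu r$ with
$\mathcal D_\mu=k_\mu+(\delta_\mu\sigma)+\delta_\mu$. Dividing (\ref{gen}) by
$\chi$ gives $\sum c_{i\alpha}\mathcal D^\alpha r^i$. As the $c_{i\alpha}$
are small, the coefficient of $t^a$ involves only coefficients of $\sigma$
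and $r^i$ of lower weight. Thus
\begin{equation}
\deg(\chi'/\chi)_a\le n-n_0\qquad\mbox{for every small }\chi'\in\mathcal V_n\,.
\label{step}
\end{equation}
We apply this twice. The element
$\chi'=(\Box-m^2)\chi\in\mathcal V_{n_0+2}$ is small, and
\begin{equation}
(\chi'/\chi)_a=\Delta_a\sigma_a
+\sum_{b+b'=a}(\ell_b\cdot\ell_{b'})\,\sigma_b\sigma_{b'}\,.
\end{equation}
The left side and the sum have degree at most 2, while $\deg\Delta_a=1$ by
(b). So $\deg\sigma_a\le1$. Next, with representatives of least degree, the
element
$\chi'=\chi_0(\partial)\chi^i-\chi^i_0(\partial)\chi\in\mathcal V_{n_0+n_i+c}$
is small, and
\begin{equation}
(\chi'/\chi)_a=\big(\chi_0(\mathcal D)r^i-\chi_0^i(\mathcal D)1\big)_a
=\chi_0(k+\ell_a)\,r^i_a+(\mbox{degree}\le n_i+c)\,.
\end{equation}
The left side has degree at most $n_i+c$ by (\ref{step}), and
$\chi_0(k+\ell_a)$ has degree $n_0+c$. So $\deg r^i_a\le n_i-n_0$, and
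(\ref{eik}) is proved.

It remains to restrict (\ref{eik}) to one of the lines (\ref{line}). By
(\ref{hel}), the function $\beta(\zeta,\omega)=B_0(k)u$ can be homogenized,
with factors of $\langle\zeta\omega\rangle$, to a form of bidegree
$(q+2s,q)$. We take $q$ minimal, so that $\beta$ is not divisible by
$\langle\zeta\omega\rangle$. Then $\beta(\iota,\iota)$ vanishes for only
finitely many directions $\iota$. Likewise, the part of highest degree of
$\chi_0$ vanishes for only finitely many null directions. By (a), some pair
$j$ avoids all these directions; this is why infinitely many pairs were
introduced. Set $t^a=t_{2j-1}t_{2j}$.

Since $B$ is regular, (\ref{pert}) gives
\begin{equation}
\sigma_a=B_0(k+\ell_a)\,\Phi_a/\chi_0+\dots\,, \label{sig}
\end{equation}
where the omitted terms have as denominators only products of $\chi_0$ and of
$\Delta_b$ with $0<w(b)<w(a)$. The same is true of $\Delta_a\sigma_a$. By (b)
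and the choice of $j$, each of these factors keeps its full degree in $z$ on
the line $k(z)$. Hence (\ref{eik}) implies $\Delta_a\sigma_a=O(z^2)$ on that
line.

But $\Delta_a$ vanishes on the line, so only the term displayed in
(\ref{sig}) contributes there. Using
$\Delta_a\Phi_a=\Pi(k')\mathcal T\Phi_0$ and (\ref{hel}), we obtain
\begin{equation}
\Delta_a\sigma_a\big|_{k(z)}
=\frac{\beta(z\iota+o,\iota)}{\beta(\iota,z\iota-o)}\,A(z)\,.
\end{equation}
The quotient behaves as $z^{2s}$, because $\beta(\iota,\iota)\neq0$.
Therefore
\begin{equation}
\Delta_1\Delta_2A=O(z^{4-2s})\qquad(z\to\infty)\,. \label{upper}
\end{equation}
For $s>2$ this contradicts (\ref{lower}). {\it Every local gravitational or
electromagnetic coupling of a selfdual field of spin $s>2$ has
$\mathcal N>1$ on generic backgrounds, however weak.} We used (\ref{equiv})
only to know that $\bar uVu\not\equiv0$, so the conclusion holds for any
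external field with a non zero on shell vertex.

The bound is sharp. Spin 2 was treated above, and for $s\le3/2$ minimal
coupling suffices. The selfdual vector and vector-spinor
equations\cite{low} imply $\nabla^\mu A_\mu=0$ and
$F^{\mu\alpha}\Gamma_\alpha\Psi_\mu=0$, where $\Gamma_\alpha$ are the Dirac
matrices and $F$ is (\ref{F}) with $f$ a constant multiple of $g$. As for the
Klein-Gordon and Dirac fields, at most $2n+2s+1$ coefficients of order $n$
are then free, and (\ref{excess}) gives $\mathcal N=1$. The situation on
generic weak gravitational backgrounds is the following.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$s$ & local coupling & degrees of freedom\\
\hline\hline
$0,\ 1/2,\ 1,\ 3/2$ & minimal & $\mathcal N=1$\\
\hline
$2$ & action (\ref{action}) & $\mathcal N=1$\\
\hline
$>2$ & any & $\mathcal N>1$\\
\hline
\end{tabular}
\end{center}

%=====================================================================
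\bigskip

Finally, we consider any dimension $D\ge3$ and any number of polarizations,
now writing plane waves as $e^{ip\cdot x}$. Let the local coupling $L$ come
from a real action, so that it is formally self adjoint. Let
$L_0^{-1}=\Pi/(p^2+m^2)$, with $\Pi$ a covariant polynomial matrix. The spin
$s$ is the largest modulus of an eigenvalue of a rotation generator on the
range of $\Pi$ at rest. Absence of ghosts means that $\Pi(p)\ge0$ and
$(-1)^{2s}\Pi(-p)\ge0$ on the positive energy shell. The derivation of
(\ref{equiv}) is unchanged.

The usual causality analysis\cite{BGP,AG} begins by using the constraints to
obtain a second order system. We allow this system to hold for any local
variables $\Psi=B(H)\Phi$, provided $B_0=B(0)$ is covariant and injective on
free plane waves, and we require it only through second order in $H$:
\begin{equation}
\big(\Box-m^2+\mathcal M(H)\big)B(H)=Y(H)\,L+O(H^3)\,. \label{KG}
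\end{equation}
Here $Y$ and $\mathcal M$ are local, and $\mathcal M$ has order at most two
and vanishes at $H=0$. Its principal part is an arbitrary matrix, so
causality is not assumed. We show that (\ref{KG}) is impossible for $s>2$.

Write the rest momentum as $p_*=\xi+\xi'$, with $\xi$ and $\xi'$ real and
null, and let $e$ be a unit vector orthogonal to both. Let $b_z$ be the boost
$\xi\to z\xi$, $\xi'\to\xi'/z$, and let $r_\theta$ be the null rotation that
fixes $\xi'$ and sends $\xi$ to $\xi+\theta e+\theta^2\xi'/m^2$. We use the
same symbols for their action on fields. Factor $\Pi(p_*)=U_*U_*^\dagger$
with $U_*$ injective, and for $z>0$ define
\begin{equation}
p_\pm=b_zr_{\pm im}\,p_*=z\xi\pm ime\,,\qquad
U_\pm=b_zr_{\pm im}U_*=r_{\pm im/z}\,b_zU_*\,.
\end{equation}
Covariance and continuation in $\theta$ give $\Pi(p_-)=U_-U_+^\dagger$.

Choose any real $p_1$ on the positive energy shell, put $q=p_1-\xi$, and take
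the real background $H=\eta\,e^{(iq+me)\cdot x}+{\rm c.c.}$ Its two waves
carry $p_+$ to $p_-$ through the real momenta $z\xi\pm q$. By self
adjointness, the matrix $\mathcal T$ of (\ref{compton}) is, for real $z$,
\begin{equation}
\mathcal T=\frac1{2\,\xi\cdot p_1}\left[
\frac{V_+^\dagger\Pi(z\xi+q)V_+}{z-1}
-\frac{V_-^\dagger\Pi(z\xi-q)V_-}{z+1}\right]-V_{+-}\,, \label{herm}
\end{equation}
where $V_\pm$ and the Hermitian matrix $V_{+-}$ are polynomial in $z$.

Start from a free wave with momentum near $p_+$, and compute the residue of
the second order term of $\Psi$ as the outgoing momentum reaches the shell.
This can be done from $L\Phi=0$ or from (\ref{KG}). Equating the two results
gives
\begin{equation}
B_0(p_-)\,U_-\,\mathcal A=O(z^3)\,B_0(p_+)\,U_+\,,\qquad
\mathcal A\equiv U_+^\dagger\mathcal TU_+\,. \label{res}
\end{equation}
The matrix $O(z^3)$ consists of terms with two vertices of $\mathcal M$, each
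$O(z^2)$, and one denominator $z\mp1$, plus a contact term $O(z^2)$. Now
$B_0(p_\pm)U_\pm=r_{\pm im/z}\,b_zB_0(p_*)U_*$, where $r_{\pm im/z}\to1$ and
the remaining factor is injective. Applying (\ref{res}) to an eigenvector of
$\mathcal A$ shows that its eigenvalue is $O(z^3)$. Since $\mathcal A$ is
Hermitian, $\mathcal A=O(z^3)$.

Let $r'_z$ be the null rotation about $\xi$ that sends $ime$ to $p_+$. Then
$b_zr_{im}=r'_zb_z\Lambda_0$, where $\Lambda_0=(r'_1)^{-1}r_{im}$ sends $p_*$
to $ime$. The transformation $\Lambda_0^{-1}b_z\Lambda_0$ acts in the span of
$\xi,\xi',e$ and fixes $p_*$. So it equals $z^{\pm J}$, with $J$ a rotation
generator and a sign that changes with that of $e$. We can therefore choose
$e$ and a constant column $v\neq0$ such that $U_+v=z^su(z)$, where
$u(z)=r'_z\Lambda_0U_*v$ is polynomial in $z$. It follows that
\begin{equation}
u^\dagger\mathcal Tu=\frac1{2\,\xi\cdot p_1}
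\left[\frac{c_+}{z-1}-\frac{c_-}{z+1}\right]+\mbox{polynomial}
=O(z^{3-2s})\,,
\end{equation}
where $c_\pm=(V_\pm u)^\dagger\Pi(\pm p_1)(V_\pm u)$, evaluated at $z=\pm1$.

For $s\ge3$ this decay forces $c_+=c_-=0$. For $s=5/2$ it forces $c_+=c_-$,
while $c_+\ge0\ge c_-$, with the same outcome. By positivity,
$\Pi(p_1)V_+u(1)=0$ for all $\eta$ and $p_1$. The argument applies in every
Lorentz frame, so the vertex from $\Lambda u(1)$, with momentum
$\Lambda p_+(1)$, to any state of momentum $p_1$ vanishes for all real
$\Lambda$. By analyticity it vanishes for complex $\Lambda$. Taking
$\Lambda=r_{im}^{-1}$ and $p_1=p_*$ gives $\Pi(p_*)VU_*v=0$ for every
constant $H$, against (\ref{equiv}). {\it In any dimension, no ghost free
local action for spin $s>2$, coupled to arbitrary gravitational or
electromagnetic fields, implies a wave equation of the form (\ref{KG}).}

%=====================================================================
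\bigskip

To conclude, constant curvature is not needed for the consistency of the
selfdual spin 2 theory. Its forbidden masses are a special case of
(\ref{nondeg}), and its causality is decided by (\ref{gamma}). Above spin 2
the number of degrees of freedom already fails, before causality can be
asked about. In 2+1 dimensions this was proved for selfdual fields from the
count (\ref{count}) alone. For several polarizations we assumed the absence
of ghosts and excluded the form (\ref{KG}), and we have not shown that the
count alone suffices there. Both proofs need vertices that are polynomial in
the momenta and backgrounds that obey no field equation. They do not apply
to couplings that are non local in the background, to restricted backgrounds
such as those of \cite{CRS,SSS}, or to infinite towers of fields.

\begin{thebibliography}{99}
\bibitem{FP} M. Fierz, W. Pauli, {\it Proc. Roy. Soc.} {\bf A173}, 211 (1939);
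C. Aragone, S. Deser, {\it Nuovo Cim.} {\bf 3A}, 709 (1971).
\bibitem{VZ} G. Velo, D. Zwanziger, {\it Phys. Rev.} {\bf 188}, 2218 (1969).
\bibitem{BGP} I. L. Buchbinder, D. M. Gitman, V. D. Pershin,
{\it Phys. Lett.} {\bf B492}, 161 (2000) [arXiv:hep-th/0006144].
\bibitem{AK} C. Aragone, A. Khoudeir, {\it Phys. Lett.} {\bf B173}, 141 (1986).
\bibitem{AG} P. J. Arias, R. Gaitan, {\it Selfdual spin 2 theory in a 2+1
dimensional constant curvature space-time}, arXiv:0709.3582.
\bibitem{BDS} L. Bernard, C. Deffayet, M. von Strauss, {\it Phys. Rev.}
{\bf D91}, 104013 (2015) [arXiv:1410.8302]; C. Mazuet, M. S. Volkov,
arXiv:1708.03554 and arXiv:1804.01970.
\bibitem{CRS} I. Cortese, R. Rahman, M. Sivakumar, {\it Consistent
non-minimal couplings of massive higher-spin particles}, arXiv:1307.7710.
\bibitem{AKT} N. Afkhami-Jeddi, S. Kundu, A. Tajdini, {\it A bound on massive
higher spin particles}, arXiv:1811.01952.
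\bibitem{SSS} A. Sharapov, D. Shcherbatov, E. Skvortsov, {\it Electromagnetic
interactions of massive higher-spin fields in 3D via chiral theory},
arXiv:2412.11052.
\bibitem{Ein} A. Einstein, {\it The Meaning of Relativity}, 5th ed., Appendix
II (Princeton, 1955); D. S. Kaparulin, S. L. Lyakhovich, A. A. Sharapov,
arXiv:1210.6821; S. Lyakhovich, D. Piontkovski, arXiv:2501.16042.
\bibitem{TV} I. V. Tyutin, M. A. Vasiliev, {\it Lagrangian formulation of
irreducible massive fields of arbitrary spin in 2+1 dimensions},
arXiv:hep-th/9704132.
\bibitem{Kol} E. R. Kolchin, {\it Bull. Amer. Math. Soc.} {\bf 70}, 570
(1964); J. Johnson, {\it Amer. J. Math.} {\bf 91}, 239 (1969).
\bibitem{YM} F. A. Lunev, {\it Phys. Lett.} {\bf B295}, 99 (1992);
D. Z. Freedman, P. E. Haagensen, K. Johnson, J. I. Latorre,
arXiv:hep-th/9309045. For the related prescribed curvature problem, see
D. DeTurck, J. Talvacchia, {\it Ann. Inst. Fourier} {\bf 37}(4), 29 (1987).
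\bibitem{Bar} C. B\"ar, {\it Commun. Math. Phys.} {\bf 333}, 1585 (2015).
\bibitem{SC} V. de Alfaro, S. Fubini, C. Rossetti, G. Furlan,
{\it Phys. Lett.} {\bf 21}, 576 (1966); T. L. Trueman,
{\it Phys. Rev. Lett.} {\bf 17}, 1198 (1966).
\bibitem{CRG} S. D. Chowdhury, A. Gadde, T. Gopalka, I. Halder, L. Janagal,
S. Minwalla, arXiv:1910.14392.
\bibitem{low} P. K. Townsend, K. Pilch, P. van Nieuwenhuizen,
{\it Phys. Lett.} {\bf B136}, 38 (1984); S. Deser, {\it Phys. Lett.}
{\bf B140}, 321 (1984).
\end{thebibliography}
\end{document}
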